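\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{say}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Projective varieties with compactifiable universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q30, 32J05, 32L25}
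\keywords{universal cover, compactification, twistor family}

\begin{document}

\begin{abstract}
We construct smooth projective varieties whose universal cover is Zariski open in a compact complex manifold but is not the product of $\C^m$ with a compact variety. This disproves a conjecture of Claudon and H\"oring. For a normal projective variety, such a splitting exists exactly when the compactification can be chosen in Fujiki's class.
\end{abstract}

\maketitle

\section{Introduction}

Iitaka asked whether every compact K\"ahler manifold covered by $\C^n$ is a finite quotient of a torus. More generally, one would like to describe the varieties $X$ whose universal cover $\tilde X$ is \emph{compactifiable}, that is, Zariski open in a compact complex space $\bar X$. The following is known.

$\bullet$ Assuming abundance, Claudon, H\"oring and Koll\'ar \cite[Thm.1.1]{CHK} show that a normal projective variety has quasi-projective universal cover iff it is, up to a finite \'etale cover, a bundle over an Abelian variety with simply connected fiber.

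$\bullet$ Claudon and H\"oring \cite[Thm.1.5]{CH} obtain the corresponding bundle structure when $X$ is a compact K\"ahler manifold, $\bar X$ is K\"ahler and $\pi_1(X)$ is almost abelian.

$\bullet$ Recent preprints of OpenAI prove abundance \cite{OAa}, show that $\pi_1(X)$ is almost abelian for any $\bar X$ \cite[Sec.1.4]{OAb}, and classify semialgebraic universal covers \cite{OAc}.

What remains is the hypothesis on $\bar X$, which was expected to be superfluous.

\begin{conjecture}\label{conj} \cite[Conj.1.1]{CH}
Let $X$ be a compact K\"ahler manifold whose universal cover is Zariski open in a compact complex manifold. Then a finite \'etale cover of $X$ is a locally trivial bundle over a complex torus with simply connected fiber $F$. In particular $\tilde X\cong\C^m\times F$.
\end{conjecture}

On the positive side, the theorem of \cite{CHK} extends to compactifications in Fujiki's class, that is, to those bimeromorphic to a compact K\"ahler manifold.

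\begin{theorem}\label{positive}
For a normal projective variety $X$ the following are equivalent.
\begin{enumerate}
\item $\tilde X$ is Zariski open in a compact complex space in Fujiki's class.
\item Some finite \'etale Galois cover of $X$ is a locally trivial bundle over an Abelian variety with simply connected fiber.
\item $\tilde X\cong\C^m\times F$ with $F$ projective and simply connected.
\end{enumerate}
\end{theorem}

Its proof uses \cite{OAb} and adapts the method of \cite{KP,CH}. Our main result is that (\ref{conj}) itself is false, already for projective manifolds.

\begin{theorem}\label{main}
There is an integer $g$ with the following property. Let $F\to\PP^1$ be a relatively minimal elliptic surface with a section, with $\chi(\cO_F)>0$ and with no nonzero vector field. Let $E\subset F$ be a smooth fiber, $\Delta\subset E\times F$ the graph of its inclusion, and $A$ an Abelian variety of dimension $\geq g-1$. Set
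$$X:=\Bl_\Delta(E\times F)\times A.$$
Then $\tilde X$ is Zariski open in a compact complex manifold, but it is not biholomorphic to the product of $\C^m$ with a compact complex space.
\end{theorem}

For instance, an elliptic K3 surface gives an example of Kodaira dimension $0$. The theorem also gives a negative answer to the closing question of \cite{CH}, on the analog of \cite[Thm.20]{KP} for arbitrary compactifications. It was known that finiteness of the homotopy type of $\tilde X$, which is much weaker than compactifiability, does not force a bundle structure \cite[Cor.30]{CKSW}.

The proof of (\ref{main}) uses none of the preprints above. It has two independent parts. Let $S=\PP^1$, with affine coordinate $s$. A \emph{model} of a Stein manifold $B$ is a compactification $\bar Y\supset B\times S$ to which the projection to $S$ extends. We identify
$$H^1\bigl(B\times S,\cO_S(-0-\infty)\bigr)=\cO(B)$$
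by viewing a function on $B$ as a \v Cech cocycle on $B\times\C^*$. Call $h\in\cO(B)$ a \emph{Penrose function} if its class extends to $\bar Y$, possibly after a modification of the boundary.

\begin{proposition}\label{twist}
Let $E\subset F$ be as in (\ref{main}) and let $h$ be a Penrose function for some model of $B$. Then, for a suitable uniformization $\C\to E$, the blow-up of $B\times F$ along the graph of $B\stackrel{h}{\to}\C\to E\subset F$ is Zariski open in a compact complex manifold.
\end{proposition}

\begin{theorem}\label{coordinate}
For some $g$ there is a model of $\C^g$ for which the first coordinate is a Penrose function.
\end{theorem}

\begin{say}[The construction]
The starting point is Serre's observation that $(\C^*)^2$ is an affine line bundle over an elliptic curve \cite[VI.3.2]{Har}. In the same way, $(\C^*)^4\times S$ is an affine bundle over a twistor family of $2$-dimensional tori \cite{Bla}. Twisting this bundle produces Penrose functions. To pass from $(\C^*)^4$ to affine spaces we use torus bundles of the type studied in \cite{Mee}, N\'eron's dilatations \cite[Sec.3.2]{BLR} and Jouanolou's trick \cite{Jou}.

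The polynomial Penrose functions that we obtain are never coordinates, since their general level sets have Euler characteristic $0$. We therefore bring in exponentials, through bundles that are trivial on twistor lines as in \cite{War}. The Euler characteristic is then absorbed by an Eilenberg swindle.
\end{say}

\begin{say}[What remains open]
The number $g$ is large and we have not tried to minimize it. Our examples say nothing about (\ref{conj}) in low dimension, or when the Albanese variety is simple.
\end{say}

\section{Models and dilatations}

\begin{say}[Tame objects]
Let $Y$ be Zariski open in a compact complex space $\bar Y$. A function on $Y$, or a map to another compactified space, is \emph{tame} if it extends meromorphically. Tame coherent sheaves form the quotient of the category of coherent sheaves on $\bar Y$ by those supported on the boundary. A closed subspace is tame if its ideal sheaf is a tame subsheaf of $\cO$. These notions are unchanged by modifications of the boundary, which we make freely.

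A torsor under a tame vector bundle $V$ is tame if it is given by a tame extension of $\cO$ by $V$. Tame torsors are stable under pull-back, push-out and Baer sum. The total space of a tame torsor has a natural compactification. So do the blow-up and the complement of a tame subspace.
\end{say}

\begin{definition}
Fix a model of $B$. Let $\cE$ be a vector bundle on $B$ whose pull-back to $B\times S$ is equipped with a tame structure. Let $e\in H^0(B,\cE)$ be tame on $B\times\{0\}$, and let $\phi\in H^0(B,\cE^*)$ be tame on $B\times\{\infty\}$. We call $\phi(e)$ a \emph{Ward function}. Direct sums and tensor products show that these functions form a ring $W(B)$.

Given a map from $B$ to an affine variety $P$, we say that the model is \emph{over $P$} if $B\times S\to P$ is tame. Then $W(B)$ contains $\cO(P)$. For algebraic varieties, $\cO(\ )$ denotes the ring of regular functions.

A \emph{refinement} is a map $p:B'\to B$ with a model of $B'$ such that $(b',s)\mapsto(p(b'),s^d)$ is tame for some $d\geq1$. Under a refinement, Ward functions pull back to Ward functions and Penrose functions to Penrose functions.
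\end{definition}

\begin{lemma}\label{torsors}
Let $r_1,\dots,r_k\in W(B)$ and $d\geq2$. There is a refinement $B'\to B$, with $B'$ a vector bundle over $B$, such that for every $j$ and every $\nu\in H^1(S,\cO(-d))$ the class $r_j\nu\in H^1(B'\times S,\cO(-d))$ is represented by a tame torsor.
\end{lemma}

\begin{proof}
Make the base change $s\mapsto s^d$. Let $r=\phi(e)$ be one of the functions. Now $e$ and $\phi$, viewed as sections independent of $s$, are tame on the $d$-fold fibers over $0$ and $\infty$ respectively.

For $0<i<d$, the local sections of $\cE(i\cdot0)$ with polar part $e/s^i$ form a tame $\cE$-torsor. The map $y\mapsto y+e/s^i$ identifies $\operatorname{Tot}(\cE)\times S$ with its total space, giving a model of $\operatorname{Tot}(\cE)$. In this model $\phi(y)+rs^{-i}$ is a tame function on the $d$-fold fiber over $\infty$. The coboundary of
$$0\to\cO(-d\cdot\infty)\to\cO\to\cO_{d\cdot\infty}\to0$$
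turns it into a tame torsor, whose class is $r$ times the coboundary of $s^{-i}$. These coboundaries form a basis of $H^1(S,\cO(-d))$. It remains to take the fiber product over all $r$ and $i$.
\end{proof}

\begin{definition}
Let $P$ be a smooth connected affine variety, $D\subset P$ an effective divisor with ideal $I_D$, and $\cT\to P$ a $\Gm^r$-torsor with a section over $D$. Blow up this section and keep the open set $G$ where $I_D$ generates the exceptional ideal. We call $G\to P$ a \emph{floor} of rank $r$ with divisor $D$.

Locally on $P$, if $D=(f=0)$ and the section is $z=1$, then
$$\cO_G=\cO_P\bigl[z_i^{\pm1},(z_i-1)/f:\ 1\leq i\leq r\bigr].$$
Thus $G\to P$ is smooth and surjective. A floor of rank $r+r'$ is the fiber product of floors of ranks $r$ and $r'$ with the same divisor.
\end{definition}

The next result is the source of all our compactifications.

\begin{proposition}\label{floor}
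Let $B\to P$ be a submersion, with a model of $B$ over $P$. Let $G\to P$ be a floor of rank $4$ with divisor $D$. For $1\leq i\leq n$, let $\ell_i\in c_i+I_D\cdot W(B)$, where $c_i\in\cO(P)$ is locally constant on the scheme $D$.

Then there are a vector bundle $B_1\to B$ and a refinement $B':=B_1\times_PG\to B$ such that
\begin{enumerate}
\item every $\ell_i$ is a Penrose function,
\item $\cO(G)\subset W(B')$, and
\item $q\cdot(e^{\ell_i}-y')\in W(B')$ whenever $q\in H^0(P,\cO(D))$ and $y'\in\cO(P)$ equals $e^{c_i}$ on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: A compact torus bundle.} Set $d=n+2$ and let $V\cong\cO(-d)^2$ be the subbundle of $\cO_S^4$ with fibers
$$V_s=\{(a,b,-s^db,s^da):a,b\in\C\}.$$
Every $V_s$, including $V_\infty$, meets the real form $\{(a,b,\bar a,\bar b)\}$ of $\C^4$ only in $0$. Identify $T=\Gm^4$ with the quotient of $\C^4$ by a lattice in this real form, and write $\exp:\C^4\to T$. Then $T/\exp V_s$ is a compact torus for every $s$.

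The torsor $\cT$ consists of four line bundles trivialized on $D$. Each is generated by a section extending its trivialization together with finitely many sections vanishing on $D$. Hence $\cT$ is a pull-back of
$$\cU=(\C^{N+1}\setminus0)^4\to\Pi=(\PP^N)^4,$$
in such a way that the section over $D$ is the constant map to a point $x_0\in\cU$. The quotient $Z=(\cU\times S)/V$ is a compact manifold over $\Pi\times S$, and $\cU\times S\to Z$ is a $V$-torsor.

{\it Step 2: The twist.} Choose linearly independent classes
$$\nu_1,\dots,\nu_n\in H^1(S,\cO(-d))\subset H^1(S,V).$$
Since $H^1(S,\cO)=0$, each $\nu_i$ is the coboundary of a section $\eta_i$ of $\cO_S^4/V$. The $V$-torsor
$$\cV=\bigl\{(b,s,w):w\in\C^4,\ w\equiv\textstyle\sum\ell_i(b)\eta_i(s)\bmod V_s\bigr\}$$
on $B\times S$ has class $\sum\ell_i\nu_i$.

Write $\ell_i=c_i+\sum_jf_{ij}r_j$ with $f_{ij}\in I_D$ and $r_j\in W(B)$, and replace $B$ by the refinement given by (\ref{torsors}). Push out the torsors of $\nu_i$ by $c_i$ and those of $r_j\nu_i$ by $f_{ij}$, and add. This gives a tame structure on $\cV$.

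Over $D$ the terms involving the $f_{ij}$ are tamely trivial. So over each connected component of $D$, the tame torsor $\cV$ is the pull-back of the torsor $\{w\equiv\sum c_i\eta_i\}$ on $S$. This identification is the obvious one, because $H^0(S,V)=0$ makes it unique.

{\it Step 3: The model.} Put $\cT_B=B\times_P\cT$. The bundle $V$ acts on $\cT_B\times_B\cV$ by $(x,w)\mapsto(x\exp v,w+v)$. The invariant $x'=x\exp(-w)$ identifies the quotient with $\cT_B\times S$.

The same quotient is a $V$-torsor over $(B\times S)\times_{\Pi\times S}Z$, namely the difference of the pull-backs of $\cV$ and $\cU\times S$. This torsor is tame, so we obtain a model of $\cT_B$. The map $\zeta:\cT_B\times S\to Z$ given by the class of $x$ is tame, and $\zeta^*(\cU\times S)$ is the pull-back of $\cV$.

Over a connected component of $D$, the whole construction and the section $x'=x_0$ are pulled back from $S$. Hence this section is a tame subspace. Blowing it up and removing a tame divisor gives a model of $B'=B\times_PG$.

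{\it Step 4: Penrose functions.} By Serre duality there are maps $\pi_i:V\to\cO(-0-\infty)$ with $\pi_i(\nu_j)=\delta_{ij}$. The push-out of $\cU\times S\to Z$ by $\pi_i$ is a class on the compact manifold $Z$. Its pull-back by $\zeta$ is $\ell_i$, which proves (1).

{\it Step 5: Ward functions.} Let $y\in\cO(\cT)$ be homogeneous, say $y(x\exp w)=e^{m(w)}y(x)$ for a linear form $m$. Choose $\chi:V\to\cO_S$ with $\chi_0=m|_{V_0}$ and $\chi_\infty=0$. Let $\cL$ be the line bundle on $Z$ whose local sections are the functions on $\cU\times S$ that transform under $V$ by $e^\chi$. On the fiber of $Z$ over $0$, it is the pull-back of the line bundle on $\Pi$ defined by $m$. Thus $y$ is a tame section of $\zeta^*\cL$ over $s=0$. Likewise the function $1$ is a tame trivialization over $s=\infty$.

Lift $\eta_i$ to holomorphic maps $w_i^0:S\setminus\infty\to\C^4$ and $w_i^\infty:S\setminus0\to\C^4$. Write $\chi(w_i^0-w_i^\infty)=u_i^0-u_i^\infty$ with $u_i^0,u_i^\infty$ holomorphic on the same charts and $u_i^\infty(\infty)=0$. The two expressions
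$$\psi=\exp\Bigl(\chi\bigl(w-\textstyle\sum\ell_iw_i^*\bigr)+\sum\ell_iu_i^*\Bigr),\qquad *\in\{0,\infty\},$$
agree. They define a holomorphic trivialization of $\zeta^*\cL$ that equals $1$ over $\infty$. Over $s=0$ we find
$$y/\psi=r:=y(x')\,e^{\sum a_i\ell_i},\qquad\text{where } a_i=m\bigl(w_i^0(0)\bigr)-u_i^0(0).$$
Adding $\pi_i$ to $\chi$ changes $a_i$ by $\pm1$ and leaves the other $a_j$ alone. So the $a_i$ can be prescribed arbitrarily.

Let $D'\subset B'$ be the preimage of $D$. It maps to the section $x'=x_0$, and $\ell_i=c_i$ on it. So over each component of $D$, both $\zeta$ and $\psi$ are pulled back to $D'\times S$ from $S$. In particular $\psi$ is tame on $D'\times S$, and the kernel of
$$\zeta^*\cL\oplus\cO\to\cO_{D'\times S},\qquad(u,u')\mapsto u/\psi-u',$$
is a tame sheaf on $B'\times S$. Holomorphically it is the pull-back of $\cO(-D')\oplus\cO$ from $B'$.

Suppose that $y'\in\cO(P)$ equals $r$ on $D'$. Then $(y,y')$ is a tame section of this kernel over $0$. For $q\in H^0(P,\cO(D))$, the functional $q\cdot(u/\psi-u')$ is tame over $\infty$. Therefore $q\cdot(r-y')\in W(B')$.

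The case $y=1$ gives (3). If all $a_i=0$, a suitable $y'$ exists for every homogeneous $y$. The functions $q\cdot(y-y')$ generate $\cO(G)$ over $\cO(P)$, as one checks locally on $P$. This gives (2).
\end{proof}

\section{Towers of dilatations}

\begin{definition}\label{tower}
A \emph{tower} is a sequence of floors $G_1,\dots,G_n$ of rank $12$ over the same base $P$, with divisors $D_1,\dots,D_n$. Set $B_\alpha=G_1\times_P\dots\times_PG_\alpha$ and $B_0=P$. The \emph{total space} is $B=B_n$. The \emph{base locus} $K\subset B$ is the subscheme defined by $\fk=\sum I_{D_\alpha}\subset\cO(P)$. Put
$$\cA_\alpha=I_{D_\alpha}\cdot\cO(B_{\alpha-1}).$$
Two towers can be stacked over the product of their bases. The total spaces then multiply, and so do the base loci.

Split each $G_\alpha$ into three floors of rank $4$, giving a sequence $G'_1,\dots,G'_{3n}$ with divisors $D'_k$. We define rings $R_k$ of holomorphic functions on $G'_1\times_P\dots\times_PG'_k$. Set $R_0=\cO(P)$. Let $R_k$ be generated by $R_{k-1}$, by $\cO(G'_k)$ and by all functions $q\cdot(e^\ell-y')$, where
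$$\ell\in c+I_{D'_k}R_{k-1}$$
and $c,q,y'$ are as in (\ref{floor}) for $D'_k$. Since $I_D\cdot H^0(P,\cO(D))=\cO(P)$, we have
\begin{equation}\label{congr}
e^\ell-y'\in I_{D'_k}R_k.\tag{\ref{tower}.1}
\end{equation}
Finally put $J_\alpha=I_{D_\alpha}R_{3\alpha-1}$. It is an $\cO(B_{\alpha-1})$-module containing $\cA_\alpha$.
\end{definition}

\begin{corollary}\label{climb}
If $B$ is an affine space, then every $h\in\sum J_\alpha$ is a Penrose function for a model of some $B\times\C^N$.
\end{corollary}

\begin{proof}
We claim that, given finitely many elements of $R_k$ and of $\sum_{j\leq k}I_{D'_j}R_{j-1}$, some iterated vector bundle over $G'_1\times_P\dots\times_PG'_k$ has a model over $P$ in which the former are Ward functions and the latter are Penrose functions. For $k=0$ take an algebraic compactification. The inductive step is (\ref{floor}), since only finitely many elements of $R_{k-1}$ are involved. For $k=3n$ the bundles are trivial by \cite{Gra}.
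\end{proof}

Let $\mathcal H_0=\C[x_1,\dots,x_m]$, and let $\mathcal H_{j+1}$ be the ring generated by $\mathcal H_j$ and $\exp\mathcal H_j$.

\begin{lemma}\label{elementary}
If $a_1,\dots,a_m\in\sum_{\alpha\geq\alpha_0}\cA_\alpha$ and $H\in\mathcal H_2$, then $H(a)-H(0)\in\sum_{\alpha\geq\alpha_0}J_\alpha$.
\end{lemma}

\begin{proof}
Let $a^\alpha$ be the sum of the terms of $a$ with index $\leq\alpha$. We show by induction on $\alpha$ that
$$H(a^\alpha)-H(a^{\alpha-1})\in I_{D_\alpha}R_{3\alpha-3+j}\quad\text{for }H\in\mathcal H_j,\ j\leq2.$$
The earlier cases give $H(a^{\alpha-1})\in R_{3\alpha-3}$ for all $H\in\mathcal H_2$. The case $j=0$ is clear. To pass from $j$ to $j+1$, apply \eqref{congr} to $\ell=H(a^\alpha)-H(a^{\alpha-1})$, with $c=0$ and $y'=1$.
\end{proof}

The rest of this section is algebraic. We build towers whose total space is an affine space and whose base locus is small.

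\begin{lemma}\label{linear}
Let $T=\Gm^{12}$ act diagonally on $\C^k$. Let $f_1,\dots,f_n$ be monomials such that, for each $j$, the weights of the variables in $f_j$ generate $\Z^{12}$. There is a tower with $n$ floors and total space $B=\C^k\times\C^N$ such that
\begin{enumerate}
\item $I_K=(f_1,\dots,f_n)$,
\item every ideal of $\cO(B)$ generated by coordinates of $\C^k$ is generated by elements of $\cO(P)$, and
\item for every coordinate $x$ of $\C^k$ there is a $\mu\in1+I_K$ with $\mu x\in\cO(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce variables $z_{ji}$ for $1\leq j\leq n$ and $1\leq i\leq12$. Put
$$p_j=\prod_iz_{ji},\qquad F_j=f_jp_{j+1}\cdots p_n,\qquad m_0=\prod_jp_j,\qquad m_j=f_j\prod_{i\neq j}p_i.$$
Let $\cT$ be the smooth affine variety $\bigl(\sum_{j=0}^nm_jv_j=1\bigr)$ in the variables $x,z,v$. Let the $j$th factor of $T^n$ act on $\C^k$ as given and on $(z_{ji})_i$ in the standard way. Give $v_j$ the weight opposite to that of $m_j$.

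On the invariant open set $(m_jv_j\neq0)$, the weights of the invertible variables generate the character group of $T^n$. Hence $\cT$ is a $T^n$-torsor over a smooth affine variety $P$. Write it as a fiber product of $T$-torsors $\cT_j$.

The divisor $(F_j=0)$ descends to a divisor $D_j\subset P$. On it $m_j=0$, so $p_j$ is invertible. Thus the equations $z_{ji}=1$ define a section of $\cT_j$ over $D_j$. The total space of the resulting tower is obtained by adjoining variables $\xi_{ji}$ with
$$z_{ji}=1+F_j\xi_{ji}.$$
By descending induction on $j$, these equations express the $z_{ji}$ as polynomials in $x,\xi$.

If $p_j=0$ at some point $(x,\xi)$, then $F_j\neq0$, and $p_i=1$ for $i<j$. So $m_j\neq0$. Hence the $m_j$ have no common zero, and $B$ is an affine bundle over the $(x,\xi)$-space. It is trivial by the Quillen--Suslin theorem.

Since $p_j\equiv1$ modulo $F_j$, we have $(F_1,\dots,F_n)=(f_1,\dots,f_n)$, which is (1). Invariant ideals of $\cO(\cT)$ descend to $P$, which gives (2). The $z_{ji}$ and $v_0$ equal $1$ on $K$, and monomials in them take all weights. This gives (3).
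\end{proof}

\begin{lemma}\label{separate}
Consider a tower with total space $B$ and let $0\neq k\in\cO(P)$. After a smooth base change $P'\to P$ one can add a top floor, with divisor $D$, such that the new total space is $B\times\C^N$ and there is a function
$$\sigma\in k\cdot\cO(P')\quad\text{with}\quad k(1-\sigma)\in I_D.$$
In particular $\sigma(1-\sigma)\in I_D$. Moreover, $\sigma$ is a polynomial in $k$ and the coordinates of $\C^N$.
\end{lemma}

\begin{proof}
By (\ref{linear}) with $n=1$ there is a floor $G_0\to P_0$ with $G_0\cong\C^N$; let $D_0$ be its divisor. Choose a point $g_0\in G_0$ over a point $p_0\notin D_0$, and a function $\sigma\in1+I_{D_0}$ vanishing at $p_0$. Treat $k$ as a variable and set
$$\cO(P^\sharp)=\cO(P_0)[k,\mathfrak m_{p_0}/k],\qquad\cO(G^\sharp)=\cO(G_0)[k,\mathfrak m_{g_0}/k].$$
Then $G^\sharp\cong\C_k\times\C^N$, and $P^\sharp\to\C_k$ is smooth with irreducible fibers.

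On $P^\sharp$ the divisor $(k=0)$ is disjoint from the pull-back of $D_0$. Let $D$ be their sum. Near $p_0$ the variety $G_0$ is a product $P_0\times\Gm^{12}$. Hence $G^\sharp\to P^\sharp$ is a floor with divisor $D$, the section over $(k=0)$ being $g_0$. The function $\sigma$ has the required properties. Now pull back by $k:P\to\C$.
\end{proof}

\begin{lemma}\label{small}
For every $m\geq1$ there is a tower whose total space is an affine space with coordinates $(t_1,\dots,t_m,y)$, such that $t_1,\dots,t_m\in I_K$. Moreover, there is a $\kappa\in\fk$ with $\partial\kappa/\partial t_1\equiv1$ modulo $I_K$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\Z^{12}$ consist of the basis vectors $e_i$ and the sums $e_i+e_j$ with $i<j$. Two proper subgroups cannot cover $\Theta$. Indeed, if $e_i$ is outside the first and $e_j$ is outside the second, then one of $e_i,e_j,e_i+e_j$ is outside both.

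For each $\theta\in\Theta$ take $m$ variables $x^\theta=(x^\theta_1,\dots,x^\theta_m)$ of weight $\theta$. Apply (\ref{linear}) to all squarefree monomials whose variables have generating weights. For each $\theta$, choose nonzero generators of the ideal $(x^\theta)$ in $\cO(P)$ and apply (\ref{separate}) to each of them. Let $\tau_\theta$ be the product of the resulting functions $1-\sigma$. For the tower so obtained,
$$1-\tau_\theta\in(x^\theta)\quad\text{and}\quad\tau_\theta\cdot(x^\theta)\subset I_K.$$
So the $\tau_\theta$ are idempotent on $K$. Thus $K=\bigsqcup_{\Xi\subset\Theta}K_\Xi$, where $K_\Xi$ has the idempotent
$$e_\Xi=\prod_{\theta\in\Xi}(1-\tau_\theta)\prod_{\theta\notin\Xi}\tau_\theta\in\cO(P).$$
On the scheme $K_\Xi$ we have $x^\theta=0$ for $\theta\notin\Xi$, while $x^\theta$ vanishes nowhere for $\theta\in\Xi$. By (\ref{linear}.1), $K_\Xi$ is empty if $\Xi$ generates $\Z^{12}$.

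Fix $\theta_0\in\Theta$ and set $t=x^{\theta_0}$. Let $y$ consist of the differences $x^\theta-t$ and all the coordinates other than the $x^\theta$. On $K_\Xi$ we have $t=-(x^\theta-t)$ for any $\theta\notin\Xi$, so $y$ restricts to a closed embedding of $K_\Xi$. For two nonempty pieces $K_\Xi$ and $K_{\Xi'}$ we can use the same $\theta\notin\Xi\cup\Xi'$, so their images are disjoint. Therefore $y$ restricts to a closed embedding of $K$, and $t\equiv p(y)$ modulo $I_K$ for some polynomial map $p$. Replace $t$ by $t-p(y)$.

We still have $\partial x_1^\theta/\partial t_1=1$ for all $\theta$. For each non-generating $\Xi$ choose $\theta(\Xi)\notin\Xi$, and let $\mu_\Xi$ be given by (\ref{linear}.3) for $x_1^{\theta(\Xi)}$. Then
$$\kappa=\sum_\Xi e_\Xi^2\,\mu_\Xi\,x_1^{\theta(\Xi)}$$
lies in $\cO(P)\cap I_K$ and satisfies $\partial\kappa/\partial t_1=1$ on $K$. Finally $\cO(P)\cap I_K=\fk$, since $B\to P$ is faithfully flat.
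\end{proof}

\begin{lemma}\label{quadric}
There is a tower whose total space is an affine space with coordinates $(a,b,t',t'',y)$, such that $a,b-1,t',t''\in I_K$ and $\sum\cA_\alpha$ contains a polynomial of the form $Q=ab+w(y)$.
\end{lemma}

\begin{proof}
Take a tower as in (\ref{small}) with $m=1$, and call $a$ the coordinate $t_1$. Let $\beta=(\beta_0,\dots,\beta_l)$ generate $\fk$, with $\beta_0=\kappa$. The ideal $I_K$ is also generated by a row $x=(a,x_1,\dots,x_n)$ with the $x_i$ independent of $a$. Elementary operations transform $(\beta,0)$ into $(\beta,x)$ and then into $(0,x)$. So $(\beta,0)=(0,x)\Omega$ for an invertible polynomial matrix $\Omega$.

Stack this tower on top of a second tower from (\ref{small}), whose coordinates $t_i$ we name
$$U_0-1,\ U_1,\dots,U_l,\ U'_0,\dots,U'_n,\ t',\ t''.$$
Then $Q=\sum\beta_iU_i$ lies in $\sum\cA_\alpha$. In the coordinates $(U'',b,b_1,\dots,b_n)=\Omega(U,U')$ it becomes $Q=ab+\sum x_ib_i$. Differentiate both expressions with respect to $a$, keeping $U,U'$ fixed. On the base locus the first gives $1$ and the second gives $b$.
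\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{coordinate}]
We construct a tower whose total space is an affine space, a function $h\in\sum J_\alpha$, and a complete holomorphic vector field $\xi$ with $\xi h=1$.

{\it Step 1: Moving infinitely many holes.} Let $N$ be the total space of the tower in (\ref{quadric}). Let $K$ be its base locus and $\beta$ a row of generators of its ideal $\fk$. Put
$$\gamma(\lambda)=e^{\pi i\lambda}+1,\qquad\Phi(\lambda)=\lambda\gamma(\lambda).$$
The zeros of $\gamma$ are the odd integers. Divide them into
$$\Gamma_0=\{1,3,5,\dots\},\qquad\Gamma_1=\{-1\},\qquad\Gamma_2=\{-3,-5,\dots\}.$$
The shifted sets $\Gamma_j+j$ are again disjoint, but they cover all the zeros of $\Phi$, including $0$. The reduced set $\Gamma_j$ is defined by $\gamma=\delta_j=0$, where
$$\delta_0=\exp(\pi i\,2^\lambda)-1,\qquad\delta_1=\lambda+1,\qquad\delta_2=\exp(\pi i\,2^{-\lambda-2})-1.$$

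Let $\sigma$ be a further variable, and set
$$\epsilon=e^{\pi i\sigma},\qquad\phi_0=0,\qquad\phi_1=(\sigma-1)(1-\epsilon),\qquad\phi_2=\lambda(1-\epsilon^2).$$
Then $\Phi(\lambda)=\phi_j$ whenever $\lambda-j\sigma\in\Gamma_j$. On $N\times\C_\lambda\times\C_\sigma$ consider the rows of functions
\begin{align*}
q_j&=\bigl(\beta(a-\phi_j,b,t',t''-j\sigma(1-\sigma),y),\ \gamma(\lambda-j\sigma),\ \delta_j(\lambda-j\sigma)\bigr)\quad(j=0,1,2),\\
q_3&=(\beta,\sigma,\gamma(\lambda)),\\
q_4&=(\beta,1-\sigma).
\end{align*}
For $j\leq2$ let $H_j(\sigma)\subset N\times\C_\lambda$ be the subspace $(q_j=0)$. As a scheme, $K$ is the product of the point $(a,b,t',t'')=(0,1,0,0)$ with a scheme $K_y$ in the variables $y$. So $H_j(\sigma)$ is given by
$$a=\Phi(\lambda),\quad b=1,\quad t'=0,\quad t''=j\sigma(1-\sigma),\quad y\in K_y,\quad\lambda\in\Gamma_j+j\sigma.$$
In particular $H_j(0)=K\times\Gamma_j$ and $H_j(1)=K\times(\Gamma_j+j)$.

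We claim that there are automorphisms $\Psi_\sigma$ of $N\times\C_\lambda$, holomorphic in $\sigma$, that preserve $Q-\Phi(\lambda)$ and map $H_j(0)$ onto $H_j(\sigma)$ for $j=0,1,2$. We compose four shears, in the spirit of \cite{RR}.
\begin{enumerate}
\item Add to $t'$ an entire function of $\lambda$ that equals $j$ on $\Gamma_j$.
\item Add $\sigma t'b$ to $\lambda$ and simultaneously $\bigl(\Phi(\lambda+\sigma t'b)-\Phi(\lambda)\bigr)/b$ to $a$.
\item Add $\sigma(1-\sigma)t'$ to $t''$.
\item Subtract from $t'$ an entire function of $(\lambda,t'',\sigma)$ that equals $j$ on the set $\{\lambda-j\sigma\in\Gamma_j,\ t''=j\sigma(1-\sigma)\}$.
\end{enumerate}
The last function exists because these three closed analytic sets are disjoint. They are separated by $t''$ if $\sigma\neq0,1$, and by $\lambda$ otherwise. None of the shears involves $y$, so the claim holds scheme-theoretically.

{\it Step 2: Removing the holes.} For $0\leq j\leq4$ take a vector $u_j$ of new variables, of the same length as $q_j$. Consider the ideal of entire functions
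$$I=\bigl(u_0\cdot q_0-1,\ \dots,\ u_4\cdot q_4-1,\ Q-\lambda\gamma(\lambda)\bigr).$$
The first three equations exclude the points of the $H_j(\sigma)$. A zero of $q_3$ has $\sigma=0$ and lies in some $H_j(0)$. A zero of $q_4$ with $Q=\Phi(\lambda)$ has $\sigma=1$ and $\Phi(\lambda)=0$, so it lies in some $H_j(1)$. By Cartan's Theorem B,
\begin{itemize}
\item[($*$)] each of $q_3,q_4$ generates the unit ideal modulo $Q-\Phi(\lambda)$ and the three functions $u_j\cdot q_j-1$, $j\leq2$.
\end{itemize}

Write $u_3=(u,u',u'')$ and put
$$\ell=\lambda(u\cdot\beta+u'\sigma)+u''Q.$$
Let $g_0,\dots,g_5$ be obtained from the six generators of $I$ by replacing $\lambda$ with $\ell$ in the arguments of $\gamma$ and of the $\delta_j$, and nowhere else. Then $\ell-\lambda=\lambda g_3+u''g_5$, and the same identity holds for the original generators. Hence $I=(g_0,\dots,g_5)$.

Let $x_j$ be obtained from $g_j$ by setting $\beta,Q,\sigma,\ell$ equal to $0$. Thus $x_5=-2\lambda$, and $x_j$ is a nonconstant affine linear function of $u_j$ for $j\leq4$. So $x_0,\dots,x_5$ are part of an affine coordinate system on the space of the variables $\lambda,u_0,\dots,u_4$.

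{\it Step 3: The tower.} Take a tower $M$ as in (\ref{small}) with $m=1$, and write its first coordinate as
$$t=\sum_{\iota=1}^nk_\iota\rho_\iota,$$
where $0\neq k_\iota\in\fk_M$ and the $\rho_\iota$ are polynomials. For each $\iota$ take a copy of $N$ and of the variables $\lambda,u_0,\dots,u_4$.

Take also a tower $L$ as in (\ref{small}) with $m=6n$, and identify its coordinates $t_i$ with the $6n$ functions $x_{j,\iota}$. The ideal of its base locus is generated by these and by a row $x'$ of polynomials in its other coordinates $y_L$.

Stack $L,M,N_1,\dots,N_n$ in this order, from the bottom up. Put the remaining affine coordinates of the $(\lambda,u_0,\dots,u_4)$-spaces into the base. Finally apply (\ref{separate}) to each $k_\iota$, and substitute the resulting function $\sigma_\iota$ for $\sigma$ in the $\iota$th copy. The total space $B$ is an affine space. Let $\mathcal I$ be the ideal of entire functions on $B$ generated by all the $g_{j,\iota}$ and by $x'$.

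{\it Step 4: $\mathcal I$ is generated by elements of $\sum J_\alpha$.} Let $\cA'$ and $J'$ be the sums of the $\cA_\alpha$ and of the $J_\alpha$ over the floors above $L$. Both are modules over the polynomials in $y_L$ and all the variables $\lambda,u_j$. Fix $\iota$ and drop it from the notation.

The functions $\beta,Q,\sigma$, and hence $\ell$, lie in $\cA'$. By (\ref{elementary}),
$$\gamma(\ell-j\sigma)-\gamma(0)\in J'\quad\text{and}\quad\delta_j(\ell-j\sigma)-\delta_j(0)\in J'.$$
Let $\alpha$ be the floor added for $k$. The function $\sigma$ is idempotent on $D_\alpha$. So \eqref{congr}, with exponent $c=\pi i\sigma$, gives $\epsilon\equiv1-2\sigma$ modulo $J_\alpha$. Together with $\sigma(1-\sigma)\in J_\alpha$, this yields $\phi_j\in J_\alpha$. Now $J_\alpha$ is an ideal of $R_{3\alpha-1}$, and this ring contains the coordinates of $N$. Therefore
$$\beta(a-\phi_j,b,t',t''-j\sigma(1-\sigma),y)\equiv\beta\mod J_\alpha.$$
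It follows that $g_j-x_j\in J'$ for every $j$.

Thus the generators of $\mathcal I$ form a column $\mathbf g=\mathbf x+\mathbf d$, where $\mathbf x$ generates the ideal of the base locus of $L$ and $\mathbf d$ has entries in $J'$. Let $\mathbf b$ be a column of generators of $\fk_L$. Write $\mathbf b=C\mathbf x$ and $\mathbf x=C'\mathbf b$ with polynomial matrices on the total space of $L$. The entries of
$$C\mathbf g=\mathbf b+C\mathbf d\quad\text{and}\quad\mathbf g-C'C\mathbf g=(1-C'C)\mathbf d$$
lie in $\sum J_\alpha$ and generate $\mathcal I$. Collect them in a row $q$.

Next put
$$h_0=\sum_\iota k_\iota\rho_\iota\,(u_{4,\iota}\cdot q_{4,\iota}).$$
Then $h_0\equiv t$ modulo $\mathcal I$. The function $\rho_\iota$ lives on $M$, which is below $N_\iota$ and below the floor added for $k_\iota$. The entries of $k_\iota q_{4,\iota}=(k_\iota\beta_\iota,k_\iota(1-\sigma_\iota))$ lie in the sum of the ideals $I_{D_\alpha}$ of those higher floors. Hence $h_0\in\cA'$.

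Add to the base a vector $v$ of variables, of the same length as $q$. On the enlarged tower,
$$h:=h_0+v\cdot q\in\sum J_\alpha.$$

{\it Step 5: The vector field.} First omit the variables $u_{j,\iota}$ and $v$. On the remaining affine space, apply $\Psi_{\sigma_\iota}$ to each factor $N_\iota\times\C_{\lambda_\iota}$. This is an automorphism, since the $\sigma_\iota$ depend only on the other factors. Let $\xi$ be the image of $\partial/\partial t$ under it.

The field $\xi$ is complete and $\xi t=1$. It annihilates $y_L$ and, by Step 1, the functions $Q_\iota-\Phi(\lambda_\iota)$. It also preserves the ideals $(q_{j,\iota})$ for $j\leq2$.

Using (\ref{lift}) with $f=0$, lift $\xi$ successively over the variables $u_{0,\iota},\dots,u_{4,\iota}$, each time adding $u_{j,\iota}\cdot q_{j,\iota}-1$ to the preserved ideal. For $j=3,4$ the hypothesis holds by ($*$). We obtain a complete field on $B$ with $\xi\mathcal I\subset\mathcal I$ and $\xi t=1$. In particular $1-\xi h_0\in\mathcal I=(q)$. Apply (\ref{lift}) once more, to the zero ideal, the row $q$ and $f=1-\xi h_0$. This gives a complete field with $\xi h=1$.

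{\it Step 6: Conclusion.} By (\ref{climb}), after adding variables, $h$ is a Penrose function for a model of an affine space $\C^e$. It remains one on $\C^e\times\C$, with the last factor compactified by $\PP^1$. The flow of $\xi$ gives a biholomorphism $\C^e\cong\C\times h^{-1}(0)$ under which $h$ is the first projection. Hence
$$\C^e\times\C\cong\C\times\bigl(h^{-1}(0)\times\C\bigr)\cong\C\times\C^e,$$
and $h$ becomes the first coordinate. We can take $g=e+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
We reglue the elliptic fibration by translations, as in \cite{Kod}. Write $f:F\to S$, with $E=f^{-1}(0)$, and set $n=\chi(\cO_F)$. By the canonical bundle formula, $\omega_{F/S}^{-1}=f^*\cL$ where $\cL=\cO_S(-n\cdot\infty)$. Contraction with $df$ maps $\omega_{F/S}^{-1}$ to $T_F$. So the local sections of $\cL$ define commuting vertical vector fields, which are complete since $f$ is proper. Fix $o\in E$, and uniformize $E$ by applying to $o$ the flow of the section $1$.

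Let $\bar Y$ be the model. After the base change $s\mapsto s^n$, the class of $h$ gives a cocycle $\alpha_{ij}$, for an open cover $\{O_i\}$ of $\bar Y$, with values in $\cL(-0)$. Glue the spaces $O_i\times_SF$ by the time one flows of the $\alpha_{ij}$. The result is a compact complex space $\bar W\to\bar Y$. Over the fiber $\bar Y_0$ of $\bar Y\to S$ the gluing is trivial. So $\bar W$ contains the closed analytic subset $\bar Y_0\times\{o\}$.

On $B\times S$ our cocycle is cohomologous, in $\cL(-0)$, to the cocycle $h$ on $B\times\C^*$. The latter extends to a section of $\cL$ on $B\times\C$. Hence $\alpha_{ij}=\alpha_i-\alpha_j$ on $B\times S$, where the $\alpha_i$ are sections of $\cL$ that equal $h$ over $s=0$, up to a common sign.

The flows of the $\alpha_i$ identify the part of $\bar W$ over $B\times S$ with $B\times F$. They take $B\times\{0\}\times\{o\}$ to the graph in the statement, once the sign is absorbed in the uniformization. Blow up $\bar W$ along the reduced subspace $\bar Y_0\times\{o\}$ and resolve the singularities, which lie in the boundary.
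\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The surface $F$ is simply connected. So $\tilde X$ is the blow-up of $\C^{1+\dim A}\times F$ along the graph of the map $\C^{1+\dim A}\to\C\to E$ given by the first coordinate. By (\ref{coordinate}) and (\ref{twist}) it is Zariski open in a compact complex manifold.

The maximal connected compact analytic subsets of $\tilde X$ are the surfaces $\Bl_xF$ with $x\in E$. If $\tilde X$ were a product, they would all be isomorphic. An isomorphism $\Bl_{x'}F\to\Bl_xF$ determines a $(-1)$-curve on $\Bl_xF$, together with an isomorphism from $F$ to its contraction that sends $x'$ to the image of the curve. There are only countably many $(-1)$-curves, and $\operatorname{Aut}(F)$ is countable since $F$ has no vector fields. So for a given $x$ there are only countably many such $x'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
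The implication (3) $\Rightarrow$ (1) is clear, and (2) $\Rightarrow$ (3) follows from \cite{Gra}. Assume (1), with compactification $\bar X$. By (\ref{abelian}) we may suppose that $\Gamma=\pi_1(X)$ is free abelian. The Albanese morphism $\alpha:X\to A$ then induces an isomorphism of fundamental groups \cite[Sec.4]{CHK}. It lifts to a proper map $p:\tilde X\to\C^m$, which is surjective by (\ref{topology}). Put $F_z=p^{-1}(z)$.

{\it Step 1: $p$ is flat.} Let $H$ be the normalization of the component of the Hilbert scheme of $X$ whose general point is a connected component of a general fiber of $\alpha$. It maps generically finitely to $A$. The space $H\times_A\C^m$ is connected, and it is the normalization of a component of the Douady space of $\tilde X$. By (\ref{fujiki}) it is Zariski open in a compact space $\bar H$, which we may take smooth.

By (\ref{topology}), $H\to A$ is an unramified covering, hence an isomorphism. So $p$ is flat with connected fibers. It extends to the universal family over $\bar H\supset\C^m$, whose total space is bimeromorphic to $\bar X$.

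{\it Step 2: $p$ is trivial over some open set.} Let $\omega$ be the pull-back to $\tilde X$ of a K\"ahler form on $X$. Let $(X',\omega')\to\bar X$ be a K\"ahler resolution. Outside a proper analytic subset $\Sigma\subset\C^m$, the fiber $F_z$ is normal and its preimage $F'_z\subset X'$ is a resolution that varies in a smooth family. There the volume of $F'_z$ with respect to $\omega+\omega'$ is constant.

Fix $z_0\notin\Sigma+\Gamma$ and set $F=F_{z_0}$. Let $I$ be the set of $z\notin\Sigma+\Gamma$ for which there is an isomorphism $F\to F_z$ preserving the cohomology class of $\omega$. This set is $\Gamma$-invariant.

The graphs of these isomorphisms lift to cycles of constant volume in $F\times X'$. By (\ref{fujiki}) they belong to finitely many compact irreducible families $C_i$ of cycles in $F\times\bar X$, and we may assume that they are Zariski dense in each. Normality of the fibers of $p$ is a Zariski open condition on $\bar H$, and a finite map of degree one onto a normal space is an isomorphism. Hence a dense Zariski open subset $C_i^0\subset C_i$ consists of graphs of isomorphisms from $F$ onto fibers of $p$. These preserve the class of $\omega$, by continuity.

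The image of $C_i^0$ in $\C^m$ is constructible in $\bar H$, and a very general point of $C_i^0$ maps into $I$. So the closure of $I$ in $\C^m$ is a $\Gamma$-invariant, compactifiable analytic set. By (\ref{topology}) it is all of $\C^m$. Thus some $C_i^0\to\C^m$ has a local section, which trivializes $p$ over an open set.

{\it Step 3: $p$ is locally trivial.} The vector fields on $\bar H$ that lift locally to the universal family form a coherent subsheaf of $T_{\bar H}$. The support of the quotient meets $\C^m$ exactly in the set where $p$ is not locally trivial. This set is therefore analytic, compactifiable and $\Gamma$-invariant. By Step 2 and (\ref{topology}) it is empty. So $\alpha$ is a bundle, and the homotopy sequence shows that its fiber is simply connected.
\end{proof}

\section{Auxiliary results}

The first statement below was used for (\ref{coordinate}). The other three are quoted results, needed only for (\ref{positive}).

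\begin{lemma}\label{lift}
Let $\xi$ be a complete holomorphic vector field on $\C^n$ and $I$ an ideal of entire functions with $\xi I\subset I$. Let $q=(q_1,\dots,q_k)$ and $f$ be entire functions such that $f$ and all $\xi q_i$ lie in $I+(q)$. Then $\xi$ lifts to a complete vector field on $\C^n\times\C^k_u$ with $\xi(u\cdot q)\equiv f$ modulo $I$.
\end{lemma}

\begin{proof}
Write $\xi q_i\equiv\sum_jA_{ij}q_j$ and $f\equiv\sum_jc_jq_j$ modulo $I$. Set $\xi u_j=c_j-\sum_iu_iA_{ij}$. The congruence follows. Along each trajectory of $\xi$ in $\C^n$ this is an inhomogeneous linear system with entire coefficients, so the lift is complete.
\end{proof}

\begin{theorem}\label{abelian} \cite[Sec.1.4]{OAb}
If a connected \'etale Galois cover of a normal compact K\"ahler space is Zariski open in a normal compact complex space, then its Galois group is almost abelian.\qed
\end{theorem}

The next theorem applies to compactifiable spaces, since these have the homotopy type of a finite complex.

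\begin{theorem}\label{topology} \cite[Sec.1]{KP}
Let $Z\to A$ be a morphism from a nonempty compact complex space to an Abelian variety with universal cover $\C^m$. Assume that $Z\times_A\C^m$ has the homotopy type of a finite complex. Then $Z\to A$ is surjective. If it is also generically finite, then it is an unramified covering.\qed
\end{theorem}

\begin{theorem}\label{fujiki} \cite{Fu78,Fu82}
The cycles of given dimension and bounded volume in a compact K\"ahler space lie in finitely many compact components of its cycle space. The irreducible components of the Douady space of a compact complex space in Fujiki's class are compact.\qed
\end{theorem}

\end{document}
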